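\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uli}[1]{\underline{#1}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\TC}{\mathrm{TC}}

\title[Test sets in supernilpotent algebras]{Optimal test sets for systems of equations in supernilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.\ Aichinger showed that over a finite supernilpotent algebra $\ab{A}$ in a congruence modular variety, a system of $s$ equations in $n$ variables can be solved by testing $O(n^{se})$ assignments, where $e$ is quasipolynomial in $|A|$. P.\ Kawa{\l}ek and J.\ Krzaczkowski lowered the exponent for one equation to a polynomial in $|A|$. We determine the optimal exponent: for every $s$, it is the supernilpotency class $k$ of $\ab{A}$. We construct $c^s n^k$ assignments that contain a solution of every solvable system, and we show that $\Omega(|A|^s (n-s+1)^k)$ are necessary for $s \le n$. The exponent $k$ also suffices without congruence modularity. For every finite $k$-supernilpotent algebra and fixed $s$, there are $O(n^k)$ such assignments, and we construct a set of $n^{k+o(1)}$.
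\end{abstract}

\maketitle

\section{Introduction}

Let $\ab{A}$ be a finite algebra with $|A| \ge 2$ and finitely many fundamental operations, of arity at most $\mu$. We consider systems $f_i(x_1,\ldots,x_n) \approx g_i(x_1,\ldots,x_n)$ ($i=1,\ldots,s$), where $f_i,g_i$ are polynomial terms, that is, terms that may contain constants from $A$. A subset of $A^n$ is a \emph{test set for $s$ equations} if it contains a solution of every solvable system of this form. Let $\tau_{\ab{A}}(n,s)$ be the least size of a test set. Given a test set $H$, a system of length $m$ can be solved in $O(|H|\,m)$ steps.

Test sets of polynomial size for one equation were obtained from Ramsey's Theorem for nilpotent groups and rings \cite{GR02,Hor11}, and then for supernilpotent algebras in congruence modular varieties \cite{IK18,Kom18}. K\'arolyi and Szab\'o \cite{KS18} proved the bound $O(n^{k|R|})$ for rings with $R^{k+1}=0$. Extending their method, Aichinger \cite[Theorems~10 and~11]{Aic19b} obtained
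\[
\tau_{\ab{A}}(n,s) = O(n^{se}), \qquad e = |A|^{\log_2(\mu)+\log_2(|A|)+1},
\]
for supernilpotent $\ab{A}$ in congruence modular varieties. For $s=1$ and $|A|$ a power of a prime $p$, Kawa{\l}ek and Krzaczkowski \cite{KK20} reduced the exponent to $|A|^{\log_p(\mu)+1}$, which is the best general bound we know of. They also gave a randomized linear time algorithm. All these test sets consist of vectors with few nonzero entries. For nilpotent groups, an algorithm of a different kind, with exponent $\frac12|G|^2\log_2 |G|$, is due to F\"oldv\'ari \cite{Fol18}.

In this paper, we show that if $\ab{A}$ lies in a congruence modular variety and has supernilpotency class $k$, then there are $\gamma,c>0$ such that
\[
\gamma\, |A|^{s-1} (n-s+1)^k \;\le\; \tau_{\ab{A}}(n,s) \;\le\; c^s n^k
\qquad\text{for all } 1\le s\le n
\]
(Theorems~\ref{thm:main} and~\ref{thm:lower}). Since $n-s+1\ge n/s$, the two bounds agree up to the base of the exponential factor. The upper bound is constructive and solves systems deterministically in $O(c^s n^k m)$ steps. By the lower bound, $k$ never exceeds the exponents of the earlier test sets, and it can be much smaller. For a nilpotent group $G$, it is the nilpotency class \cite{AE06,AM10}, and so $k\le\log_2|G|$. For the quaternion group, the exponents $32768\,s$ from \cite{Aic19b} and $64$ (for $s=1$) from \cite{KK20} are replaced with $2$.

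We also remove the assumption of congruence modularity. For every finite $k$-supernilpotent algebra and fixed $s$, we prove $\tau_{\ab{A}}(n,s)=O(n^k)$ and construct test sets of size $n^{k+o(1)}$ (Theorem~\ref{thm:general}).

In the modular case, our test sets come from sums of $k$ small-bias distributions. This generator was proposed by Bogdanov and Viola \cite{BV10}, and Viola \cite{Vio09} proved that it is pseudorandom for polynomials of degree $k$ over a finite field. One can apply his theorem after translating the operations of an algebra into polynomials over $\F_p$, as Lee and Viola \cite{LV25} do for products in $p$-groups. But this translation loses the exponent: the binary digits of a sum in $\Z_{2^\alpha}$ have degree up to $2^{\alpha-1}$, although $k=1$. We therefore prove a version of Viola's theorem for functions with values in a Mal'cev algebra. The construction for arbitrary algebras is different and uses only the term condition.

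We use supernilpotency in the sense of \cite{AM10}: $\ab{A}$ is \emph{$k$-supernilpotent} if Bulatov's $(k+1)$-ary commutator $[1_A,\ldots,1_A]$ from \cite{Bul01} is $0_A$. This condition is spelled out in Section~\ref{sec:tc}. The least such $k$ is the \emph{supernilpotency class} of $\ab{A}$. Steps are counted on a unit cost random access machine, and $\uli{n}$ stands for $\{1,\ldots,n\}$.

\section{A theorem of Viola}

In this section, $G$ is a finite abelian group and $(X,d)$ is a finite set with a Mal'cev operation, so $d(x,y,y)=d(y,y,x)=x$. An \emph{$r$-cube} is a map $\{0,1\}^r\to X$, and $d$ acts on cubes pointwise. We write $\one$ for $(1,\ldots,1)$, and $\kappa(a,b)$ for the cube with value $b$ at $\one$ and value $a$ elsewhere. Constant cubes are denoted by their value. If two cubes $c,c'$ agree outside $\one$, and $c(\one)=a$, $c'(\one)=b$, then
\begin{equation}\label{eq:corner}
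d(a,c,c')=\kappa(a,b).
\end{equation}

\begin{definition}
For $g:G\to X$, let $C_r(g)$ be the subuniverse of $(X,d)^{\{0,1\}^r}$ generated by the cubes
\[
\omega\mapsto g(x+\omega_1h_1+\cdots+\omega_rh_r)\qquad (x,h_1,\ldots,h_r\in G).
\]
For $k\in\N_0$, we say that $g$ has \emph{degree at most $k$} if any two members of $C_{k+1}(g)$ that agree outside $\one$ are equal.
\end{definition}

This definition and the congruence $\theta$ in the next proof are modelled on nilspaces and their factors \cite{ACS10}. Cubes are used to describe higher commutators in \cite{Opr16}.

\begin{lemma}\label{lem:derivative}
Let $k\ge1$, let $g:G\to X$ have degree at most $k$, and let $y,y'\in G$. Then there are a set $X'$ with a Mal'cev operation and $|X'|\le|X|^2$, a map $g':G\to X'$ of degree at most $k-1$, and $T'\subseteq X'$ such that for all $x\in G$,
\[
g(x+y)=g(x+y') \iff g'(x)\in T'.
\]
\end{lemma}

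\begin{proof}
Let $\tilde g(x):=(g(x+y),g(x+y'))$, let $Z$ be the subalgebra of $(X,d)^2$ generated by $\tilde g(G)$, and let $R:=C_k(\tilde g)$. Then $R$ contains all constant cubes with value in $Z$. It is invariant under the reflections $\omega_i\mapsto 1-\omega_i$ because its set of generators is. The relation
\[
\theta:=\{(a,b)\in Z^2 \mid \kappa(a,b)\in R\}
\]
is reflexive and preserved by the Mal'cev operation, and hence it is a congruence of $Z$. We set $X':=Z/\theta$ and $g'(x):=\tilde g(x)/\theta$. Then $C_k(g')$ is the image of $R$ modulo $\theta$.

Suppose that $c\in R$ has value $a$ at a vertex $\omega$, and that $(a,b)\in\theta$. Reflecting $\kappa(a,b)$, we get $e\in R$ with value $b$ at $\omega$ and $a$ elsewhere. The cube $d(c,a,e)\in R$ has value $b$ at $\omega$ and agrees with $c$ elsewhere. Thus we may change the values of a member of $R$ within their $\theta$-classes without leaving $R$.

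Now let $c,c'\in R$ be congruent modulo $\theta$ outside $\one$. After such changes, we may assume that they agree outside $\one$. Then \eqref{eq:corner} gives $(c(\one),c'(\one))\in\theta$. Hence $g'$ has degree at most $k-1$.

It remains to show that the diagonal elements of $Z$ form a union of $\theta$-classes, for then we can take $T'$ to be the set of these classes. We regard a $k$-cube of pairs as a $(k+1)$-cube whose last coordinate selects the component. Taking $h_{k+1}:=y'-y$, we see that the generators of $R$ lie in $C_{k+1}(g)$, and so $R\subseteq C_{k+1}(g)$. Let $((a,a),(b_0,b_1))\in\theta$. Then there is $c\in C_{k+1}(g)$ with $c(\one,t)=b_t$ and $c(\omega,t)=a$ for $\omega\ne\one$. The cube $c^0(\omega,t):=c(\omega,0)$ also lies in $C_{k+1}(g)$, because $c\mapsto c^0$ commutes with $d$ and maps generators to generators. Since $c$ and $c^0$ agree outside $(\one,1)$, they are equal, and therefore $b_0=b_1$.
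\end{proof}

A random variable $Y$ with values in $G$ is \emph{$\lambda$-biased} if $|\E\chi(Y)|\le\lambda$ for every nontrivial character $\chi$ of $G$. A list (with repetitions allowed) is $\lambda$-biased if a uniformly chosen entry is. The next proof follows the induction in \cite{Vio09}, with collision probabilities in place of characters of the codomain.

\begin{theorem}\label{thm:viola}
Let $g:G\to X$ have degree at most $k$, let $|X|\le M$, and let $0<\lambda\le1$. Let $Y_1,\ldots,Y_k$ be independent and $\lambda$-biased, and let $U$ be uniformly distributed on $G$. Then for every $T\subseteq X$,
\[
\bigl|\Pr[g(Y_1+\cdots+Y_k)\in T]-\Pr[g(U)\in T]\bigr|\le M^{k/2}\lambda^{2^{1-k}}.
\]
\end{theorem}

\begin{proof}
We use induction on $k$. If $k=0$, then $g$ is constant, since $C_1(g)$ contains both $(g(x),g(x))$ and $(g(x),g(y))$.

Let $k\ge1$. We put $W:=Y_1+\cdots+Y_{k-1}$, $Y:=Y_k$ and $\eta:=M^{k-1}\lambda^{2^{2-k}}$. Let $Y',U'$ be copies of $Y,U$ such that $W,Y,Y',U,U'$ are independent. By Lemma~\ref{lem:derivative} and the induction hypothesis, applied with $M^2$, all $y,y'\in G$ satisfy
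\begin{equation}\label{eq:collision}
\bigl|\Pr[g(W+y)=g(W+y')]-\Pr[g(U+y)=g(U+y')]\bigr|\le\eta.
\end{equation}
Let $\nu,\pi\in\mathbb{R}^X$ be the distributions of $g(W+Y)$ and $g(U)$. Since $W+U'$ is uniform and independent of $W+Y$, averaging \eqref{eq:collision} gives
\begin{align*}
\langle\nu,\pi\rangle&=\Pr[g(W+Y)=g(W+U')]\\
&\ge\Pr[g(U+Y)=g(U+U')]-\eta=\|\pi\|_2^2-\eta.
\end{align*}
Conditioning on $W$ and using the convexity of $\|\cdot\|_2^2$, we also get
\[
\|\nu\|_2^2\le\Pr[g(W+Y)=g(W+Y')]\le\Pr[g(U+Y)=g(U+Y')]+\eta.
\]
For $a\in X$, let $\sum_\chi \beta_{a,\chi}\,\chi$ be the Fourier expansion of the indicator function of $g^{-1}(a)$. The coefficient of the trivial character is $\pi(a)$, and $\sum_\chi|\beta_{a,\chi}|^2=\pi(a)$. By Parseval's identity,
\[
\Pr[g(U+Y)=g(U+Y')]=\sum_{a\in X}\sum_\chi|\beta_{a,\chi}|^2\,|\E\chi(Y)|^2\le\|\pi\|_2^2+\lambda^2.
\]
Altogether, $\|\nu-\pi\|_2^2\le3\eta+\lambda^2\le4\eta$. Hence $|\nu(T)-\pi(T)|\le\frac12\|\nu-\pi\|_1\le\sqrt{M\eta}$, which is the required bound.
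\end{proof}

We need small-bias lists whose length is linear in the dimension. The construction is standard. It combines Justesen's codes \cite{Jus72} with walks on expanders (cf.\ \cite{NN93}, and the argument of Rozenman and Wigderson presented in \cite{TaS17}). We include it in order to keep track of the running time.

\begin{lemma}\label{lem:bias}
For every $N\ge2$ there is $c$ such that for all $r\in\N$ and $0<\lambda\le\frac12$, a $\lambda$-biased list in $\Z_N^r$ of length at most $r\lambda^{-c}$ can be computed in $r^2\lambda^{-c}$ steps.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $N$. For a prime $p$ dividing $N$, let $q=p^\ell\ge16$ be minimal with $\ell\lfloor q/2\rfloor\ge r$. Then $\ell q=\Theta(r)$. We identify $\F_q$ with $\F_p^\ell$ using a basis $1,\xi,\ldots,\xi^{\ell-1}$, and we read $v\in\F_p^r$, padded with zeros, as the coefficient vector of a polynomial $P_v\in\F_q[x]$ of degree less than $q/2$. The coordinates of the pairs
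\[
(P_v(\alpha),\alpha P_v(\alpha))\in\F_p^{2\ell}\qquad(\alpha\in\F_q)
\]
are $2\ell q$ linear forms $\langle v,b\rangle$. Let $B_p$ be the list of these vectors $b$. It can be computed in $O(r^2)$ steps: we construct $\F_q$ by exhaustive search, and for each $\alpha$ and $j$, the elements $\xi^i\alpha^j$ ($i<\ell$) are obtained from $\alpha^{j-1}$ in $O(\ell^2)$ steps.

If $v\neq0$, then at least $q/2$ of the pairs are nonzero, and these are distinct. For a sufficiently small constant $\gamma>0$, at most $\sqrt q\le q/4$ vectors of $\F_p^{2\ell}$ have at most $\gamma\ell$ nonzero entries. Hence $\langle v,b\rangle\ne0$ for a proportion of at least $\gamma/8$ of the entries $b$ of $B_p$.

We lift the vectors of each $B_p$ to $\Z_N^r$ and list all $tb$ with $p\mid N$, $b\in B_p$ and $t\in\Z_N$. Padding with zero vectors up to the next square length gives a list $B$ of length $\Theta(r)$. A nontrivial character $\chi$ has a power of some prime order $p$, and this power is $x\mapsto\exp(2\pi i\langle v,x\rangle/p)$ with $v\ne0$. Whenever $\langle v,b\rangle\ne0$, we have $\chi(b)\ne1$ and thus $\sum_t\chi(tb)=0$. Therefore $B$ is $(1-\delta)$-biased for a constant $\delta>0$.

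The Margulis--Gabber--Galil graphs are explicit $8$-regular graphs on any square number of vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ \cite[Section~8]{HLW06}. Taking a fixed power, we get a graph of constant degree on the entries of $B$ whose normalized adjacency matrix $\Gamma$ satisfies $\|\Gamma-J\|\le\delta/4$, where $J$ is the orthogonal projection onto the constant vectors. For every walk with $2t$ vertices, we output the sum of these vertices.

Let $\Pi$ be the diagonal matrix with entries $\chi(b)$, $b\in B$. Then $\|\Gamma\Pi\Gamma\|\le\|J\Pi J\|+\delta/2\le1-\delta/2$. Hence the mean of $\chi$ on the output has absolute value at most $\|(\Gamma\Pi)^{2t}\|\le(1-\delta/2)^t$. This is at most $\lambda$ for some $t=O(\log(1/\lambda))$, and the bounds on length and time follow.
\end{proof}

\section{The term condition}\label{sec:tc}

In this section, $X$, $Y$ and $C$ are finite nonempty sets without further structure. A \emph{substitution} is a map $\sigma:Y^r\to X^n$ each of whose $n$ components depends on at most one of the $r$ arguments.

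\begin{definition}
Let $k\in\N_0$. A map $F:X^n\to C$ \emph{satisfies $\TC_k$} if for every substitution $\sigma:\{0,1\}^{k+1}\to X^n$, the cube $c:=F\circ\sigma$ has the following property: if $c(\omega,0)=c(\omega,1)$ for all $\omega\in\{0,1\}^k\setminus\{\one\}$, then $c(\one,0)=c(\one,1)$.
\end{definition}

By the definition of the higher commutator, an algebra is $k$-supernilpotent if and only if all its polynomial functions satisfy $\TC_k$. A tuple of maps satisfying $\TC_k$ satisfies $\TC_k$. If $F$ satisfies $\TC_k$, then so does $F\circ\sigma$ for every substitution $\sigma$, because a composition of substitutions is a substitution.

A \emph{box of dimension $r$} in $X^n$ is a product of $n$ subsets of $X$, of which $r$ have two elements and the others have one. For a nonempty $S\subseteq X^n$, let $\iota(S)$ be the largest dimension of a box that contains exactly one point of $S$.

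\begin{lemma}\label{lem:isolated}
Let $S\subseteq X^n$ be nonempty with $\iota(S)\le D$. Then $|S|\ge|X|^{n-D}$, and every $b\in X^n$ differs from some point of $S$ in at most $D$ entries.
\end{lemma}

\begin{proof}
The first claim is clear for $n=0$, and we continue by induction. For $x\in X$, let $S_x:=\{u\in X^{n-1}\mid(u,x)\in S\}$. If all $S_x$ are nonempty, then each of them has $\iota(S_x)\le D$, and so $|S|\ge|X|\cdot|X|^{n-1-D}$. Otherwise, we choose $x,y$ with $S_x\ne\emptyset$ and $S_y=\emptyset$. If a box $B$ contains exactly one point of $S_x$, then $B\times\{x,y\}$ contains exactly one point of $S$. Hence $\iota(S_x)\le D-1$, and $|S|\ge|S_x|\ge|X|^{n-D}$.

For the second claim, let $a\in S$ be closest to $b$ in Hamming distance. Then $a$ is the only point of $S$ in $\prod_j\{a_j,b_j\}$.
\end{proof}

For the rest of this section, we fix $k\ge1$ and $C$. A \emph{fiber} of a map is a nonempty preimage of a point. The next lemma adapts the Ramsey arguments of \cite{GR02,Hor11,IK18,Kom18} to the absence of a Mal'cev term. It will be important that its bound does not depend on $X$.

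\begin{lemma}\label{lem:ramsey}
There is $D\in\N$, depending only on $k$ and $|C|$, such that every fiber $S$ of every map $F:X^n\to C$ satisfying $\TC_k$ has $\iota(S)\le D$.
\end{lemma}

\begin{proof}
By the finite unions theorem \cite[Section~3.4]{GRS90}, there is $D$ with the following property. If $|I|>D$ and the subsets of $I$ are colored with $|C|$ colors, then there are pairwise disjoint nonempty $I_1,\ldots,I_{k+1}\subseteq I$ all of whose nonempty unions have the same color.

Let $a\in S$ lie in a box of dimension greater than $D$, and let $I$ be the set of positions of its two-element factors. For $J\subseteq I$, let $a^J$ be the point of the box that differs from $a$ exactly on $J$. We color $J$ with $F(a^J)$ and obtain $I_1,\ldots,I_{k+1}$. The map $\sigma(\omega):=a^{J(\omega)}$ with $J(\omega):=\bigcup\{I_j\mid\omega_j=0\}$ is a substitution, and $F\circ\sigma$ is constant outside $\one$. Now $\TC_k$ yields $F(a^{I_{k+1}})=F(a)$, so the box contains a second point of $S$.
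\end{proof}

For $k=1$, the following kind of estimate goes back to Berman and McKenzie \cite{BM84}.

\begin{lemma}\label{lem:count}
At most $2^{K_0n^k}$ maps $F:X^n\to C$ satisfy $\TC_k$, where $K_0:=|C|^{2^k}|X|^k$.
\end{lemma}

\begin{proof}
We fix $0\in X$ and call the number of nonzero entries of a vector its weight. Let $y\in X^n$ have weight $k$ and support $I$. For $u\in X^n$ and $J\subseteq I$, let $u_{y,J}$ be equal to $y$ on $J$, to $0$ on $I\setminus J$, and to $u$ outside $I$. We define
\[
R_y:=\{(F(u_{y,J}))_{J\subseteq I}\mid u\in X^n\}\subseteq C^{2^k}.
\]
Two members of $R_y$ that agree at all $J\ne I$ also agree at $I$. This is $\TC_k$ for the substitution whose first $k$ arguments select $J$ and whose last argument selects one of two vectors $u$.

We claim that $F$ is determined by the relations $R_y$ and its values at vectors of weight less than $k$. Indeed, let $u$ have weight at least $k$, and let $y$ arise from $u$ by keeping $k$ nonzero entries and setting the others to $0$. Then $u=u_{y,I}$, and $F(u)$ is determined by $R_y$ and the values at the vectors $u_{y,J}$ with $J\neq I$. These have smaller weight, so the claim follows by induction. There are at most $(n|X|)^k$ vectors of weight at most $k$, and each of them contributes at most $2^{|C|^{2^k}}$ choices.
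\end{proof}

We call $H\subseteq X^n$ \emph{universal} if $F(H)=F(X^n)$ for every $F:X^n\to C$ satisfying $\TC_k$. The image of a universal set under a surjective substitution is universal.

Universal sets can be multiplied. Let $D$ be as in Lemma~\ref{lem:ramsey}, and let $Y:=\{0,1,\ldots,D\}$. We regard a $q$-tuple $p$ over the alphabet $Y^D$ as a $q\times D$ matrix with columns $p_1,\ldots,p_D\in Y^q$, and we let $p_0$ be the zero column. For $h\in Y^n$, let $p*h\in Y^{qn}$ be the $q\times n$ matrix with columns $p_{h_1},\ldots,p_{h_n}$.

\begin{lemma}\label{lem:product}
If $P\subseteq(Y^D)^q$ and $H\subseteq Y^n$ are universal, then so is $P*H:=\{p*h\mid p\in P,\,h\in H\}\subseteq Y^{qn}$.
\end{lemma}

\begin{proof}
Let $F:Y^{qn}\to C$ satisfy $\TC_k$, and let $z$ be a value of $F$. By Lemmas~\ref{lem:isolated} and~\ref{lem:ramsey}, $z$ is attained at a matrix with at most $D$ nonzero entries. This matrix has at most $D$ nonzero columns, and so it is of the form $p'*h'$ with $p'\in(Y^D)^q$ and $h'\in Y^n$.

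The map $p\mapsto p*h'$ is a substitution, since every entry of $p*h'$ depends on only one row of $p$. Hence there is $p\in P$ with $F(p*h')=z$. For this $p$, the map $h\mapsto p*h$ is also a substitution. Hence there is $h\in H$ with $F(p*h)=z$.
\end{proof}

\begin{theorem}\label{thm:universal}
For fixed $k$, $X$ and $C$, there are universal subsets of $X^n$ of size $O(n^k)$. A universal subset of size at most $n^{k+o(1)}$ can be computed in $n^{k+1+o(1)}$ steps.
\end{theorem}

\begin{proof}
We choose $|X|^D(K_0n^k+|C|)$ points of $X^n$ independently and uniformly. By Lemmas~\ref{lem:isolated} and~\ref{lem:ramsey}, they miss a given fiber of a map satisfying $\TC_k$ with probability at most $\exp(-K_0n^k-|C|)$. By Lemma~\ref{lem:count}, there are at most $|C|\,2^{K_0n^k}$ such fibers. So some choice meets all of them.

For the second claim, we may increase $D$ so that $|Y|\ge|X|$, and we may assume that $n$ is large. Let $q:=\lfloor\log\log\log n\rfloor$ and $L:=\lceil\log_q n\rceil$. By the first claim, a smallest universal set $P\subseteq(Y^D)^q$ has at most $Kq^k$ elements, with $K$ independent of $q$. We find it by examining all subsets of $(Y^D)^q$, all maps into $C$ and all substitutions from $\{0,1\}^{k+1}$. This takes $2^{2^{O(q)}}=O(n)$ steps.

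Let $H_0:=Y^1$ and $H_{j+1}:=P*H_j$. By Lemma~\ref{lem:product}, $H_L$ is universal in $Y^{q^L}$. We have $n\le q^L\le qn$ and $L=o(\log n)$, and therefore
\[
|H_L|\le|Y|\,(Kq^k)^L\le|Y|\,K^L(qn)^k=n^{k+o(1)}.
\]
Each element is written down in $O(qn)$ steps. Finally, we apply a surjective substitution $Y^{q^L}\to X^n$.
\end{proof}

\section{Polynomial mappings}\label{sec:pol}

Let $\Pol_n(\ab{A})$ be the set of $n$-ary polynomial functions of $\ab{A}$, and let $\Pol_{n,s}(\ab{A})$ be the set of maps $A^n\to A^s$ with all components in $\Pol_n(\ab{A})$. Throughout this section, $\ab{A}$ is a finite $k$-supernilpotent algebra in a congruence modular variety. We use the following known facts.
\begin{enumerate}
\item[(F1)] $\ab{A}$ is nilpotent and has a Mal'cev term $d$, and $x\mapsto d(x,b,c)$ is a permutation of $A$ for all $b,c\in A$ (\cite[Lemma~2.4]{Aic19a}, \cite[Theorem~6.2 and Corollary~7.4]{FM87}).
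\item[(F2)] If $\zeta$ is a central congruence of an algebra with Mal'cev term $d$, and $(v_i,w_i)\in\zeta$ for $i\in\uli{3}$, then by \cite[Proposition~5.7]{FM87},
\begin{multline*}
d\bigl(d(u_1,v_1,w_1),d(u_2,v_2,w_2),d(u_3,v_3,w_3)\bigr)\\
=d\bigl(d(u_1,u_2,u_3),d(v_1,v_2,v_3),d(w_1,w_2,w_3)\bigr).
\end{multline*}
\item[(F3)] Some expansion of $\ab{A}$ is isomorphic to a product $\prod_{i=1}^t\ab{B}_i$ of expanded elementary abelian groups for which there is $w\in\N$ with the following property. For all $i,n,s$, all $F\in\Pol_{n,s}(\ab{B}_i)$ and all $a\in B_i^n$, one can replace all but at most $ws$ entries of $a$ with $0$ without changing $F(a)$ \cite[Lemma~9 and Theorem~7]{Aic19b}.
\end{enumerate}

We first bound the size of fibers. For a single equation, a constant lower bound on the density of solutions was proved in \cite{KK20}.

\begin{lemma}\label{lem:density}
Every fiber of a map $F\in\Pol_{n,s}(\ab{A})$ has at least $|A|^{n-ws}$ elements.
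\end{lemma}

\begin{proof}
Under the decomposition in (F3), the fiber is a product of fibers $S_i$ of maps $F_i\in\Pol_{n,s}(\ab{B}_i)$. Suppose that $a$ is the only point of $S_i$ in the box $\prod_j\{a_j,b_j\}$. We apply (F3) to the map $x\mapsto F_i(x+b)$ and the point $a-b$. This yields a point of $S_i$ in the box that differs from $b$ in at most $ws$ entries. This point must be $a$, and so $\iota(S_i)\le ws$. By Lemma~\ref{lem:isolated}, $|S_i|\ge|B_i|^{n-ws}$, and we multiply these bounds.
\end{proof}

Next, we parametrize $A$ by an abelian group without raising the degree. Let $Q_r$ be the set of all cubes $f\circ\sigma$, where $n\in\N$, $f\in\Pol_n(\ab{A})$, and $\sigma:\{0,1\}^r\to A^n$ is a substitution. This set contains the constant cubes and is closed under the pointwise application of polynomial functions.

We fix $0\in A$, write $A=\{a_1,\ldots,a_\ell\}$, and set $N:=\ell!$. For $a\in A$, let $\rho_a(x):=d(x,0,a)$. Then $\rho_0$ is the identity, and by (F1), so is every $\rho_a^N$. Hence we can define
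\[
\psi:\Z_N^\ell\to A,\qquad \psi(t_1,\ldots,t_\ell):=\rho_{a_1}^{t_1}\circ\cdots\circ\rho_{a_\ell}^{t_\ell}(0).
\]
Let $\psi_n:\Z_N^{\ell n}\to A^n$ apply $\psi$ to each of $n$ blocks of $\ell$ coordinates.

\begin{lemma}\label{lem:param}
The map $\psi_n$ sends the uniform distribution on $\Z_N^{\ell n}$ to the uniform distribution on $A^n$. For every $F\in\Pol_{n,s}(\ab{A})$, the map $F\circ\psi_n$ into $(A,d)^s$ has degree at most $k$.
\end{lemma}

\begin{proof}
For the first claim, it is enough to consider $\psi$. We show that if $\psi$ is uniformly distributed modulo one term of a central series of $\ab{A}$, then it is so modulo the next smaller term. We factor by the smaller term; every element of the quotient is still represented among the $a_i$. We may thus assume that $\psi$ is uniformly distributed modulo a central congruence $\zeta$.

Let $(x,y)\in\zeta$ and $a:=d(0,x,y)$, so that $(0,a)\in\zeta$. Applying (F2) to the triples $(x,x,x)$, $(0,x,x)$, $(0,x,y)$, we get $\rho_a(x)=y$. Applying it to $(z,0,a)$, $(0,0,0)$, $(b,0,0)$, we get $\rho_b(\rho_a(z))=\rho_a(\rho_b(z))$ for all $b,z$. Hence if $a=a_i$ and $e_i$ is the $i$\,th unit vector, then $\psi(t+e_i)=\rho_a(\psi(t))$. Therefore $|\psi^{-1}(x)|\le|\psi^{-1}(y)|$, and by symmetry, equality holds. So $\psi$ is uniformly distributed.

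For the second claim, let $x,h_1,\ldots,h_{k+1}$ be nonnegative integers and $\omega\in\{0,1\}^{k+1}$. Writing $0\cdot a:=0$ and $1\cdot a:=a$, we have
\[
\rho_a^{\,x+\sum_j\omega_jh_j}=\rho_a^{x}\circ\rho_{\omega_1\cdot a}^{h_1}\circ\cdots\circ\rho_{\omega_{k+1}\cdot a}^{h_{k+1}}.
\]
Thus every generator of $C_{k+1}(\psi)$ is built with $d$ from constants and the cubes $\omega\mapsto\omega_j\cdot a$, and so it lies in $Q_{k+1}$. By the closure of $Q_{k+1}$ under polynomial functions, all $s$ components of each member of $C_{k+1}(F\circ\psi_n)$ lie in $Q_{k+1}$.

Finally, let $c,c'\in Q_{k+1}$ agree outside $\one$. By \eqref{eq:corner}, $\kappa(c(\one),c'(\one))\in Q_{k+1}$, and $\TC_k$ gives $c(\one)=c'(\one)$.
\end{proof}

\begin{theorem}\label{thm:prg}
Let $\ab{A}$ be a finite $k$-supernilpotent algebra in a congruence modular variety. Then there is $c$ such that for all $n,s\in\N$ and $0<\varepsilon\le\frac12$, one can compute in $(2^s/\varepsilon)^cn^{k+1}$ steps a list $H$ of at most $(2^s/\varepsilon)^cn^k$ points of $A^n$ that satisfies
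\[
\Bigl|\Pr_{x\in H}[F(x)\in T]-\Pr_{x\in A^n}[F(x)\in T]\Bigr|\le\varepsilon\Pr_{x\in A^n}[F(x)\in T]
\]
for all $F\in\Pol_{n,s}(\ab{A})$ and $T\subseteq A^s$. In particular, $F(H)=F(A^n)$.
\end{theorem}

\begin{proof}
Let $\lambda:=(\varepsilon|A|^{-(k+w)s})^{2^{k-1}}$, and let $B$ be the $\lambda$-biased list in $\Z_N^{\ell n}$ given by Lemma~\ref{lem:bias}. Its length is $(2^s/\varepsilon)^{O(1)}n$. We set
\[
H:=\bigl(\psi_n(b_1+\cdots+b_k)\bigr)_{b_1,\ldots,b_k\in B}.
\]
Given $B$, each entry takes $O(n)$ steps, so the bounds on length and time hold.

If $F^{-1}(T)$ is empty, then both probabilities are $0$. Otherwise, Lemma~\ref{lem:param} and Theorem~\ref{thm:viola}, with $M=|A|^s$, show that they differ by at most $|A|^{ks/2}\lambda^{2^{1-k}}\le\varepsilon|A|^{-ws}$. By Lemma~\ref{lem:density}, $|A|^{-ws}\le\Pr_{x\in A^n}[F(x)\in T]$.
\end{proof}

\section{Systems of equations}

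The solution set of a system $f_1\approx g_1,\ldots,f_s\approx g_s$ is a union of fibers of the map $F:=(f_1,g_1,\ldots,f_s,g_s)\in\Pol_{n,2s}(\ab{A})$. We denote the length of the system by $m$ and the number of variables occurring in it by $n$. Then $n\le m$, and one evaluation of $F$ takes $O(m)$ steps.

\begin{theorem}\label{thm:main}
Let $\ab{A}$ be a finite $k$-supernilpotent algebra in a congruence modular variety. Then there is $c\in\N$ such that $\tau_{\ab{A}}(n,s)\le c^sn^k$ for all $n,s\in\N$. Moreover, there is a deterministic algorithm that, given a system of any number $s$ of equations, finds a solution or reports that there is none in $O(c^sn^km)$ steps.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:prg} with $2s$ components and $\varepsilon=\frac12$. The resulting list meets every fiber of $F$, and hence it is a test set. The algorithm computes this list and evaluates the system at each entry.
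\end{proof}

\begin{theorem}\label{thm:general}
Let $\ab{A}$ be any finite $k$-supernilpotent algebra, and let $s\in\N$ be fixed. Then $\tau_{\ab{A}}(n,s)=O(n^k)$. Systems of $s$ equations over $\ab{A}$ can be solved deterministically in $O(n^{k+o(1)}m)$ steps. A randomized algorithm finds a solution of a solvable system with probability at least $\frac12$ in $O(m)$ steps.
\end{theorem}

\begin{proof}
The map $F:A^n\to C:=A^{2s}$ satisfies $\TC_k$. Hence every universal subset of $A^n$ is a test set, and the first two claims follow from Theorem~\ref{thm:universal}. By Lemmas~\ref{lem:isolated} and~\ref{lem:ramsey}, a solvable system has at least $|A|^{n-D}$ solutions. So it suffices to try $|A|^D$ random assignments.
\end{proof}

We now show that in the modular case, the exponent $k$ cannot be lowered for any algebra of class $k$. The first half of the proof is the usual lower bound for free spectra, cf.\ \cite{BB87}.

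\begin{theorem}\label{thm:lower}
Let $\ab{A}$ be a finite algebra of supernilpotency class $k$ in a congruence modular variety. Then there is $\gamma>0$ such that
\[
\tau_{\ab{A}}(n,s)\ge\gamma\,|A|^{s-1}(n-s+1)^k\qquad\text{for all }1\le s\le n.
\]
Furthermore, a deterministic algorithm that decides the solvability of one equation in $n$ variables, and accesses the equation only by evaluating its two sides, needs $\Omega(n^k)$ evaluations, even if it chooses them adaptively.
\end{theorem}

\begin{proof}
Since $\ab{A}$ is not $(k-1)$-supernilpotent, some $c\in Q_k$ violates the implication in $\TC_{k-1}$. Then $c$ and the cube $(\omega,t)\mapsto c(\omega,0)$, which also lies in $Q_k$, differ exactly at $\one$. By \eqref{eq:corner}, $\kappa(a,b)\in Q_k$ for some $a\ne b$. This means that there are $r\in\N$, a polynomial function $p:(A^r)^k\to A$ and $u_i^0,u_i^1\in A^r$ ($i\in\uli{k}$) such that $p(u_1^{\omega_1},\ldots,u_k^{\omega_k})$ is $b$ for $\omega=\one$ and $a$ otherwise.

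Let $v:=\lfloor n/(kr)\rfloor$, and choose disjoint $r$-tuples $x_{i,j}$ ($i\in\uli{k}$, $j\in\uli{v}$) among the $n$ variables. The operation $x+y:=d(x,a,y)$ has the neutral element $a$. For $E\subseteq\uli{v}^k$, we let
\[
f_E:=\sum_{(j_1,\ldots,j_k)\in E}p(x_{1,j_1},\ldots,x_{k,j_k}),
\]
with any order and bracketing. Fix $(j_1,\ldots,j_k)\in\uli{v}^k$, and set $x_{i,j}$ to $u_i^1$ if $j=j_i$ and to $u_i^0$ otherwise. At this point, $f_E$ is $b$ if $(j_1,\ldots,j_k)\in E$ and $a$ otherwise. Hence $|\Pol_n(\ab{A})|\ge2^{v^k}$.

Now let $H\subseteq A^n$ with $|H|<v^k/\log_2|A|$. Then two distinct $f,g\in\Pol_n(\ab{A})$ agree on $H$. The polynomial function $h:=d(f,g,a)$ has the value $a$ on all of $H$. By (F1), it has a value $e\ne a$ at a point where $f$ and $g$ differ. So $h\approx e$ is solvable, but not in $H$. Since test sets are nonempty, we obtain $\gamma>0$ with $\tau_{\ab{A}}(n,1)\ge\gamma n^k$ for all $n\in\N$.

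Next, let $H$ be a test set for $s\le n$ equations, and let $z\in A^{s-1}$. We consider the systems consisting of $x_1\approx z_1,\ldots,x_{s-1}\approx z_{s-1}$ and one equation in the remaining variables. They show that $\{y\mid(z,y)\in H\}$ is a test set for one equation in $n-s+1$ variables. Summing over $z$ proves the first claim.

For the second claim, we run the algorithm on the $|A|-1$ unsolvable equations $a\approx e$ with $e\neq a$, regarded as equations in $n$ variables. Let $H$ be the set of all points evaluated in these runs. If $|H|<v^k/\log_2|A|$, then the algorithm gives the same answer for $a\approx e$ and for the solvable equation $h\approx e$ found above. Hence one of the runs uses at least $v^k/(|A|\log_2|A|)$ evaluations.
\end{proof}

Within congruence modular varieties, supernilpotency is also necessary for test sets of polynomial size. Indeed, a test set for two equations separates any two distinct polynomial functions, and so $|\Pol_n(\ab{A})|\le|A|^{\tau_{\ab{A}}(n,2)}$. A polynomial bound on $\log|\Pol_n(\ab{A})|$ implies that $\ab{A}$ is supernilpotent (\cite{Kea99}, cf.\ \cite[Corollary~1.4]{Aic19a}).

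\section{Circuit satisfiability}

In the problem $\textsc{SCsat}(\ab{A})$ of \cite{IK18}, the sides of the equations are given by circuits over $\ab{A}$. Its restriction to $s$ equations is called $s$-$\textsc{SCsat}(\ab{A})$ in \cite{Aic19b}. Our algorithms only evaluate the input, and circuits of size $m$ are evaluated in $O(m)$ steps. Hence Theorems~\ref{thm:main} and~\ref{thm:general} hold for circuits with the same bounds.

\begin{corollary}
Let $\ab{A}$ be a finite $k$-supernilpotent algebra. Then the problem $s$-$\textsc{SCsat}(\ab{A})$ is in $\mathrm{P}$ for every $s\in\N$. If $\ab{A}$ lies in a congruence modular variety, then moreover:
\begin{enumerate}
\item Instances of $\textsc{SCsat}(\ab{A})$ of size $m$ with $O(\log m)$ equations can be solved in polynomial time.
\item For $0<\varepsilon\le\frac12$, the number of solutions of an instance with $s$ equations can be approximated deterministically within a factor $1\pm\varepsilon$ in $(2^s/\varepsilon)^{O(1)}n^km$ steps.
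\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:general}, and (1) from Theorem~\ref{thm:main}. For (2), we compute the proportion of solutions in the list given by Theorem~\ref{thm:prg} for $2s$ components, and we multiply it by $|A|^n$.
\end{proof}

Some restriction on the number of equations is needed in (1) unless $\mathrm{P}=\mathrm{NP}$, since the unrestricted problem is $\mathrm{NP}$-complete for nonabelian $\ab{A}$ in a congruence modular variety \cite[Corollary~3.13]{LZ06}.

Our results leave two points open. First, outside congruence modular varieties, the constants in Theorem~\ref{thm:general} come from Ramsey theory. We do not know whether they can be bounded by $c^s$, nor whether the factor $n^{o(1)}$ in the construction can be avoided. Second, Theorem~\ref{thm:lower} only concerns algorithms that evaluate their input. It does not exclude faster deterministic algorithms that inspect the given terms or circuits.

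\end{document}
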